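\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{convent}{Conventions}
\newtheorem*{out}{Outline}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On the simple homotopy invariance of deleted products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(M,2)$ be the space of ordered pairs of distinct points in a closed PL
manifold $M$ of dimension at least six. We prove that the homotopy type of
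$F(M,2)$, with no suspension, depends only on the simple homotopy type of $M$,
provided that no nontrivial element of $\pi_1(M)$ is conjugate to its inverse.
In particular, $F(M,2)$ is a homotopy invariant when $\pi_1(M)$ is free, free
abelian, torsion-free nilpotent or torsion-free hyperbolic. The proof uses
surgery to confine the double points of a simple homotopy equivalence to a
hypersurface in $M\times M$, and fiberwise homotopy theory to remove them.
\end{abstract}

\maketitle

\section{Introduction}

The configuration space $F(M,k)$ of a closed PL manifold $M$ consists of the
ordered $k$-tuples of distinct points of $M$. The first interesting case is the
\emph{deleted product}
$$
F(M,2)=M\times M\setminus\Delta .
$$
A homotopy equivalence $M\to N$ may identify distinct points, so it does not
induce a map of deleted products. It is an old problem to decide when $F(M,2)$
and $F(N,2)$ are nevertheless homotopy equivalent.

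We recall what is known. Levitt \cite{L} proved that they are equivalent when
$M$ is $2$-connected. The simply connected smooth case is due to Schultz
\cite{Sc}; see the account in \cite{I2}. For any number of points, the real
homotopy type is an invariant of simply connected manifolds
(Campos--Willwacher \cite{CW}, Idrissi \cite{I1}). Idrissi \cite{I2} has
recently proved integral invariance for up to $c$ points in a $c$-connected
smooth manifold, $c\ge2$.

The fundamental group changes the picture. Longoni and Salvatore \cite{LS}
showed that the lens spaces $L(7,1)$ and $L(7,2)$ have inequivalent deleted
products. These manifolds are homotopy equivalent but not simple homotopy
equivalent, which raised the question of \emph{simple} homotopy invariance.
Aouina and Klein \cite{AK} proved, for all fundamental groups, that
$\Sigma^3F(M,2)$ is a homotopy invariant and that $\Sigma^2F(M,2)$ is a simple
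homotopy invariant. Equivariant stable invariance is due to Knudsen \cite{Kn}
and Malin \cite{Ma}. Raptis and Salvatore \cite{RS} proved an invariance theorem
for a covering space of $F(M\times X,2)$, where $X$ is aspherical.

This paper removes the suspensions for a large class of fundamental groups.
As in finite group theory, call an element of a group \emph{real} if it is
conjugate to its inverse.

\begin{bigthm}\label{main}
Let $f\colon M\to N$ be a simple homotopy equivalence of closed connected
{\rm PL} manifolds of dimension $d\ge6$. Assume that the identity is the only
real element of $\pi_1(N)$. Then there is a homotopy equivalence $g$ making the
square
$$
\begin{CD}
F(M,2) @>g>> F(N,2)\\
@VVV @VVV\\
M\times M @>>f\times f> N\times N
\end{CD}
$$
commute up to homotopy.
\end{bigthm}

No assumption is made on orientability, on the higher homotopy groups, or on the
normal invariant of $f$.

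\begin{bigcor}\label{homotopy}
Let $\pi$ be a torsion-free hyperbolic group, a torsion-free nilpotent group,
or a right-angled Artin group (for instance a free or free abelian group).
Then $F(M,2)$ is a homotopy invariant of closed {\rm PL} manifolds $M$ of
dimension at least six with fundamental group $\pi$.
\end{bigcor}

The same holds for any group with trivial Whitehead group and no nontrivial
real element. Without a condition on the Whitehead group we obtain

\begin{bigcor}\label{simple}
Let $N$ be a closed connected {\rm PL} manifold of dimension at least six.
\begin{enumerate}
\item If $\pi_1(N)$ is finite of odd order, then $F(M,2)\simeq F(N,2)$ for every
closed {\rm PL} manifold $M$ simple homotopy equivalent to $N$.
\item If $\pi_1(N)$ embeds in some $GL_m(\mathbb C)$, then $N$ has a finite cover
$N_1$ such that $F(f^*N_1,2)\simeq F(N_1,2)$ for every simple homotopy
equivalence $f\colon M\to N$ of closed {\rm PL} manifolds.
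\end{enumerate}
\end{bigcor}

For example, the deleted product of a fake lens space of odd order and dimension
at least seven depends only on its simple homotopy type. It is independent of
the $\rho$-invariant, which separates infinitely many such manifolds within one
simple homotopy type \cite[\S14E]{W}.

\begin{rem}
Theorem \ref{main} concerns two ordered points. We do not claim that $g$ commutes
with the transposition, and we do not treat three or more points, dimensions
below six, or groups with nontrivial real elements.
\end{rem}

The proof has three steps. First, a simple homotopy equivalence can be made to
preserve a height function. Its double points then lie in the hypersurface of
pairs of equal height, and the normal direction of this hypersurface supplies a
suspension coordinate inside $M\times M$. Second, we remove the double points
lying over a single lift of the diagonal to the universal cover. There is one
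obstruction, and it vanishes because it is a transfer. Third, we merge the
solutions for the different lifts. This requires an invariant way of deciding
which of two lifts goes first, and it is the only place where the hypothesis on
$\pi_1$ enters.

Several ingredients come from earlier work. Lemma \ref{handle} is proved by the
surgery argument behind the Browder--Casson--Sullivan--Wall theorem
\cite[\S\S11--12]{W}, which is also the tool applied to simple equivalences in
\cite{AK}. Replacing a complement by a section of a fiberwise Thom space, and
destabilizing, follows Klein \cite{K1,K3}. In \cite{K3} the inversion of
conjugacy classes already appears, in the existence problem for Poincar\'e
diagonals. Lemma \ref{stable} is a relative form of the duality argument for
stable invariance (compare \cite{Ma}). The usefulness of an extra real coordinate
is also the theme of Jourdan's work on $M\times\mathbb R$, described in \cite{I2}.

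\begin{convent}
Spaces are compactly generated, and $I=[0,1]$. A map is $c$-connected if its
homotopy fibers are $(c-1)$-connected. A map $f$ is a homeomorphism \emph{over}
a subset $A$ of its target if $f^{-1}(A)\to A$ is a homeomorphism. We write
$\Fr$ for the frontier of a subspace.

Fiberwise products, wedges, smash products and $Q=\Omega^\infty\Sigma^\infty$ are
applied to ex-fibrations \cite{MS}. The symbol $\prod'$ denotes the weak
product, that is, the union of the finite subproducts. If $\mathcal E$ is a
parametrized spectrum over $B$ and $A\subset B$, then $\Gamma(B,A;\mathcal E)$ is
the spectrum of sections trivialized over $A$, and $\Gamma_c$ is its version with
compact supports. The left adjoint of pullback along $\iota$ is $\iota_!$, and
$H(B;\mathcal E)$ is the result of applying it to $B\to *$.
\end{convent}

\begin{out}
In \S2 we make a simple homotopy equivalence preserve heights. In \S3 we reduce
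Theorem \ref{main} to a section problem on the hypersurface of pairs of equal
height, and in \S4 we split this problem into sheets. The problem for one sheet
is solved in \S5, and the sheets are merged in \S6. Theorem \ref{main} and its
corollaries are proved in \S7.
\end{out}

\section{Layered equivalences}

For a handle $h=D^j\times D^{d-j}$ of index $j$, put
$\partial_-h=S^{j-1}\times D^{d-j}$ and $\partial_+h=D^j\times S^{d-j-1}$.

\begin{defn}
A \emph{layering} of a closed connected $d$-manifold $N$ is a decomposition
$$
N=h_0\cup (L_1\times[0,1])\cup h_1\cup\dots\cup (L_r\times[r-1,r])\cup h_r
$$
obtained from a handle decomposition by inserting collars, called \emph{slabs},
between consecutive handles. The indices are required to be nondecreasing, with
only one handle of index $0$ and one of index $d$. For $0<k<r$ we have
$$
L_k=E_k\cup\partial_-h_k,\qquad L_{k+1}=E_k\cup\partial_+h_k ,
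$$
and the two adjacent slabs are glued along $E_k\times k$. The \emph{height} of a
point is its interval coordinate if it lies in a slab, and is $k$ if it lies
in $h_k$.
\end{defn}

Objects belonging to a layering of $M$ will be marked with a prime.

\begin{defn}
A map $f\colon M\to N$ is \emph{layered} if $M$ and $N$ have layerings with the
same sequence of indices such that
\begin{itemize}
\item $f$ is a PL homeomorphism over a neighborhood of each handle $h_k$, and
$f^{-1}(h_k)=h'_k$;
\item on each slab, $f(x,t)=(f_t(x),t)$, where the maps $f_t\colon L'_k\to L_k$
are homotopy equivalences;
\item $f$ restricts to homotopy equivalences $E'_k\to E_k$.
\end{itemize}
\end{defn}

A map of cobordisms will be called a simple equivalence if it is a simple
homotopy equivalence on the total space and on both ends. The ends may be empty.

\begin{lem}\label{handle}
Let $f\colon V\to W$ be a simple equivalence of compact {\rm PL} cobordisms of
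dimension $d\ge6$. Let $h\subset W$ be a handle of index $j\le d-3$ with
$h\cap\partial W=\partial_-h\subset\partial_0W$. Then $f$ is homotopic, as a map
of cobordisms, to a map which is a {\rm PL} homeomorphism over a neighborhood of
$h$ and a simple homotopy equivalence over the closures of $W\setminus h$ and
$\partial_0W\setminus h$.
\end{lem}

\begin{proof}
Replacing $h$ by a thicker handle, it suffices to obtain a homeomorphism over $h$
itself. Let $W_1$ be the closure of $W\setminus h$. Its boundary is $A\cup B$,
where $B=\partial_+h$ and $A$ is the closure of $\partial W\setminus h$. Let
$\mathcal S(W_1,A)$ be the set of simple PL structures on the triad $(W_1;A,B)$
which are homeomorphisms on $B$. Gluing in $h$ by the identity gives a map of
surgery exact sequences \cite[Chapter 10]{W}
$$
\begin{CD}
L^s_{d+1}(W_1,A) @>>> \mathcal S(W_1,A) @>>> [W_1/B,\mathrm{G/PL}] @>>> L^s_d(W_1,A)\\
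@VVV @VVV @VVV @VVV\\
L^s_{d+1}(W,\partial W) @>>> \mathcal S(W,\partial W) @>>> [W,\mathrm{G/PL}] @>>> L^s_d(W,\partial W).
\end{CD}
$$
The core of $h$ has codimension at least three in $W$, and so does its boundary in
$\partial W$. Hence $W_1\to W$ and $A\to\partial W$ induce equivalences of
fundamental groupoids, and the outer vertical maps are isomorphisms. The third
vertical map is onto, because $W_1/B=W/h$ and $h$ is contractible.

The normal invariant of $f$ therefore lifts to one with zero surgery obstruction,
which comes from some $x\in\mathcal S(W_1,A)$. The image of $x$ differs from $[f]$
by the action of $L^s_{d+1}$, so after acting on $x$ it equals $[f]$. By the
$s$-cobordism theorem, $V$ is the union of $h$ and a manifold $V_1$, and $f$ is
homotopic to the union of the identity and a representative $V_1\to W_1$ of $x$.
Using collars, we may assume that the preimage of $B$ under this representative
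is the corresponding part of $\partial V_1$.
\end{proof}

\begin{prop}\label{layered}
Every simple homotopy equivalence of closed connected {\rm PL} manifolds of
dimension $d\ge6$ is homotopic to a layered map.
\end{prop}

\begin{proof}
Let $f\colon M\to N$ be given and choose a layering of $N$. We remove the handles
one at a time. Those of index at most $d/2$ are removed from below. The others are
removed from above, and are regarded as handles of index less than $d/2$. Since
$d/2\le d-3$, Lemma \ref{handle} applies to each of them.

At a typical stage we have $M=M_-\cup V\cup M_+$ and $N=N_-\cup W\cup N_+$, the
map is already layered on $M_\pm$, and $V\to W$ is a simple equivalence of
cobordisms. Apply the lemma to the next handle $h$. The resulting homotopy on
$\partial V$ is absorbed by lengthening the adjacent slabs, on which we let $f$ be
the track of the homotopy, stationary near its ends. Now remove $h$ and its
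preimage. By the sum formula for torsion, what remains is again a simple
equivalence of cobordisms. Begin a new slab with a collar on which $f$ is a
product. Since $f_t$ is independent of $t$ near the height of $h$, the map is a
homeomorphism over a neighborhood of $h$.

When all handles have been removed, $W$ is a product. Then $V$ is an
$s$-cobordism of dimension $d\ge6$, so it is a product too. A linear homotopy in
the interval coordinate, fixed on the ends, makes $V\to W$ preserve heights.
\end{proof}

\section{The wall}

From now on $f\colon M\to N$ is layered and $d\ge6$. Put
$$
n=d-1,\qquad \pi=\pi_1(N)\cong\pi_1(M),\qquad \varphi=f\times f ,
$$
and let $\sigma$ be the involution interchanging the factors of a square.

\begin{defn}
The \emph{wall} of $N$ is
$$
Y=\bigcup_{k=1}^r L_k\times L_k\times[k-1,k],
$$
where consecutive pieces are glued along $E_k\times E_k\times k$. It is embedded
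in $N\times N$ by $(x,y,t)\mapsto((x,t),(y,t))$. We put $P=Y\cap\Delta$.
\end{defn}

The wall is a compact PL manifold of dimension $2n+1$. Its boundary consists of
those of its points which have a coordinate in a handle. The fixed set of $\sigma$
on $Y$ is $P$. It is a proper submanifold of codimension $n$, and it is a copy of
$N$ with the interiors of the handles removed.

Let $(Y',P')$ be the corresponding pair for $M$. By the gluing lemma, $\varphi$
restricts to homotopy equivalences $Y'\to Y$ and $P'\to P$. Call $z\in F(M,2)$ a
\emph{double point} if $\varphi(z)\in\Delta$. Since $f$ preserves heights and is a
homeomorphism over a neighborhood of the handles, \emph{the double points lie in a
compact subset of $\inte Y'$}.

\begin{lem}\label{wall}
The following hold for $(Y,P)$, and likewise for $(Y',P')$, with a suitable base
point in $P$.
\begin{enumerate}
\item The inclusion in $N\times N$ identifies $\pi_1(Y)$ with $\pi\times\pi$, and
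$\pi_1(P)$ with the diagonal subgroup.
\item The orientation character of $Y$ is trivial on the diagonal subgroup.
\item If $u\in\pi_2(Y)$, then $u+\sigma_*u$ comes from $\pi_2(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a level in the slab which separates the handles of index at most $d/2$
from the others. We claim that $L\times L\to Y$ is $2$-connected.

If $h_k$ has index $j$ with $0<j\le d/2$, then $L_k$ is obtained from $E_k$ by
attaching cells of dimension at least $d-j\ge3$. So $E_k^2\to L_k^2$ is
$2$-connected. Let $Y_k$ be the union of the first $k$ pieces of $Y$. If
$L_k^2\to Y_k$ is $2$-connected, then so is $E_k^2\to Y_k$, and by cobase change
so is $L_{k+1}^2\to Y_{k+1}$. Induction from below, and the same induction from
above, prove the claim.

The same argument shows that $L\to P$ is $2$-connected, and $P\to N$ is
$(d-1)$-connected. This gives (1). Statement (2) follows because $L\times L$ is
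two-sided in $Y$. Finally, $\pi_2(Y)$ is a quotient of $\pi_2(L)\oplus\pi_2(L)$,
where $(u,v)+(v,u)$ is a diagonal class. This gives (3).
\end{proof}

For $z\in Y'$, let $\Pi_z$ be the space of pairs consisting of a path in
$$
(Y\times[-1,1])\setminus(P\times0)
$$
from $(\varphi z,-1)$ to $(\varphi z,1)$, and a null-homotopy of the projection of
this path to $Y$. These spaces are the fibers of a fibration $\Pi\to Y'$. If
$\varphi z\notin P$, the vertical segment and the constant null-homotopy define
the \emph{standard} point of $\Pi_z$.

\begin{prop}\label{reduction}
Suppose that $\Pi$ has a section over $Y'\setminus P'$ which is standard over
$\partial Y'\setminus P'$. Then the conclusion of Theorem \ref{main} holds for $f$.
\end{prop}

\begin{proof}
A thin collar of the boundary of the pair $(Y',P')$ contains no double point.
Using it, we make the section standard outside a compact set
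$K\subset\inte Y'$. Then $K$ contains all double points. Since
$\varphi(\inte Y')\subset\inte Y$, we may assume that the paths and null-homotopies
over $\inte Y'$ project into $\inte Y$. Write the path over $z$ as
$s\mapsto(\alpha_z(s),\beta_z(s))$, $-1\le s\le1$.

For $z=(x,y,t)\in\inte Y$ and small $s$, put
$$
z+s=((x,t+s),(y,t))\in N\times N .
$$
This makes sense at an integer height $k$, because there $x\in\inte E_k$. It
identifies a neighborhood of $\inte Y\times0$ in $\inte Y\times\mathbb R$ with a
neighborhood of $\inte Y$ in $N\times N$. Moreover $z+s\in\Delta$ only if $s=0$
and $z\in P$. Use the same notation for $M$. Since $f$ preserves heights, for
small $s$ we have $\varphi(z+s)=\varphi_s(z)+s$, where $\varphi_s(z)$ is
continuous in $(z,s)$ and $\varphi_0=\varphi$.

Choose a continuous function $\epsilon\colon Y'\to[0,\infty)$ which is positive on
$K\setminus P'$ and vanishes on $P'$ and near $\partial Y'$. Take it small enough
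for the following formula, and the homotopy below, to be defined. Where
$\epsilon=\epsilon(z)>0$, put
$$
g(z+s)=\begin{cases}
\alpha_z(s/\epsilon)+\epsilon\,\beta_z(s/\epsilon), & |s|\le\epsilon,\\
\varphi_{2s\mp2\epsilon}(z)+s, & \epsilon\le\pm s\le2\epsilon .
\end{cases}
$$
At all other points of $F(M,2)$ put $g=\varphi$. The formulas agree where they
overlap, and $g$ is continuous because the section is standard outside $K$. All
double points lie in the first region, so $g$ takes values in $F(N,2)$.

Contract the $\alpha_z$ by the given null-homotopies, straighten the $\beta_z$
linearly, and undo the reparametrization of $\varphi_s$. This gives a homotopy in
$N\times N$ from $g$ to $\varphi|F(M,2)$. It is stationary on pairs of points in
$h'_0$.

It remains to see that $g$ is an equivalence. The inclusion of $F(M,2)$ in
$M\times M$ is an isomorphism on $\pi_1$. So the universal cover $\wt F_M$ of
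$F(M,2)$ is the complement in $\wt M\times\wt M$ of the submanifolds
$$
\Delta_a=\{(x,ax)\},\qquad a\in\pi .
$$
Let $u_a\in H^d(\wt M\times\wt M,\wt F_M)$ be the Thom class of $\Delta_a$. The
Thom isomorphism says that
$$
H_*(\wt M\times\wt M,\wt F_M)\to\bigoplus_{a\in\pi}H_{*-d}(\wt M),
\qquad \xi\mapsto\big(\mathrm{pr}_{1*}(\xi\cap u_a)\big)_a
$$
is an isomorphism. The same holds for $N$.

The maps $\varphi$ and $g$, together with the homotopy, induce maps between these
relative homology and cohomology groups. A relative class of degree $d$ is
determined by its values on one normal disk to each $\Delta_a$. We can take these
disks over $h'_0\times h'_0$, where $g=\varphi$ is a homeomorphism. Hence $u_a$
pulls back to $\pm u_a$. By naturality of the cap product, the map on relative
homology is a sum of copies of $\pm\wt f_*$, so it is an isomorphism. By the five
lemma, $\wt F_M\to\wt F_N$ is a homology isomorphism. Thus $g$ is a homotopy
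equivalence.
\end{proof}

\section{Sheets}

Choose $\sigma$-invariant regular neighborhoods, meeting the boundaries regularly,
in the following order:
\begin{itemize}
\item a neighborhood $O$ of $P$ in $Y$;
\item a neighborhood $U'$ of $P'$ in $Y'$ with $\varphi(U')\subset O$;
\item a neighborhood $U$ of $P$ with $U\subset O\setminus\Fr O$ and
$\varphi^{-1}(U)\cap\partial Y'\subset U'\setminus\Fr U'$.
\end{itemize}
The last choice is possible because $\partial Y'$ contains no double point. Let $Z$
be the closure of $Y'\setminus U'$, and put $\partial_0Z=Z\cap\partial Y'$.

Form the space
$$
S=Y\cup_{\Fr U}U
$$
over $Y$. It has two sections. The section $0$ is the inclusion of $Y$. The section
$e$ agrees with $0$ outside $U$, and over $U$ it is the inclusion of the second
copy of $U$. Note that $e\varphi=0$ over $\partial_0Z$.

The group $G=\pi\times\pi$ acts on the universal cover
$\wt Y\subset\wt N\times\wt N$. By Lemma \ref{wall}, the components of the
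preimage of $P$ are the \emph{sheets} $P_a=\wt Y\cap\Delta_a$. They are permuted
by the rule
\begin{equation}\label{action}
(p,q)\cdot a=qap^{-1}.
\end{equation}
Let $U_a$ be the lift of $U$ containing $P_a$, and put
$S_a=\wt Y\cup_{\Fr U_a}U_a$, with sections $0$ and $e_a$. The pullback of $S$ to
$\wt Y$ is the fiberwise wedge of the $S_a$ along their sections $0$.

The stabilizer of $P_1$ is the diagonal subgroup $D\subset G$. Put
$$
\wh Y=\wt Y/D,\qquad \wh S=S_1/D .
$$
Then $\wh Y$ contains a preferred copy of $P\subset U\subset O$, which we denote by
the same letters, and $P\to\wh Y$ is an isomorphism on $\pi_1$. We have
$\wh S=\wh Y\cup_{\Fr U}U$, with sections $0$ and $\wh e$. The involution $\sigma$
acts on $\wh Y$ and $\wh S$, and \emph{both sections are equivariant}.

Replace $\wh S\to\wh Y$, compatibly with $\sigma$, by an ex-fibration
$\wh T\to\wh Y$ with base section $0$, such that $\wh S\subset\wh T$ is a
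cofibration and a homotopy equivalence. Pulling back to $\wt Y$ and translating
gives ex-fibrations $T_a\supset S_a$ permuted by $G$. Then
$$
T=\Big(\bigvee_{a\in\pi}T_a\Big)\Big/G
$$
is a fibration over $Y$ which contains $S$ and is equivalent to it.

\begin{lem}\label{fiber}
The fibers of $\wh T$ are $(n-1)$-connected, and their $n$th homotopy group is
infinite cyclic.
\end{lem}

\begin{proof}
Up to homotopy, $\Fr U\to U$ is a fibration with fiber $S^{n-1}$. Homotopy fibers
over $\wh Y$ commute with the pushout defining $\wh S$. So a fiber of $\wh T$ is
the Thom space of this spherical fibration, pulled back to the homotopy fiber of
$P\to\wh Y$. Since $P\to\wh Y$ is an isomorphism on $\pi_1$, this homotopy fiber
is connected and its fundamental group maps trivially to $\pi_1(P)$. The pulled
back fibration is therefore orientable. Apply the Thom and Hurewicz theorems.
\end{proof}

\begin{lem}\label{reformulation}
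Suppose that the section $e\varphi$ of $\varphi^*T$ over $Z$ is homotopic to $0$
relative to $\partial_0Z$. Then the hypothesis of Proposition \ref{reduction} is
satisfied.
\end{lem}

\begin{proof}
Let $C$ be the closure of $Y\setminus U$. There are equivalences over $Y$
$$
(Y\times[-1,1])\setminus(P\times0)\ \longleftarrow\
(Y\times\{\pm1\})\cup(C\times[-1,1])\ \longrightarrow\ S\ \subset\ T .
$$
They match the bottom and top sections with $0$ and $e$, and the vertical segments
over $C$ with constant paths. So $\Pi$ is equivalent to the fibration of paths in
the fibers of $\varphi^*T$ from $0$ to $e\varphi$. We obtain a section of $\Pi$ over
$Z$ which is standard over $\partial_0Z$. It extends as required, because
$(Z,\partial_0Z)$ is a deformation retract of
$(Y'\setminus P',\partial Y'\setminus P')$.
\end{proof}

\section{Removing one sheet}

In this section $\pi$ is arbitrary. Form $\wh Y'$ from $Y'$ as above. The lift
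$\varphi\colon\wh Y'\to\wh Y$ is a proper $\sigma$-equivariant homotopy
equivalence. It carries the preferred copy of $U'$ into the preferred copy of $O$.
Let $\wh Z$ be the closure of the complement in $\wh Y'$ of the preferred copy of
$U'$, and put $\partial_0\wh Z=\wh Z\cap\partial\wh Y'$. Thus
$$
\partial\wh Z=\partial_0\wh Z\cup\Fr U' ,
$$
and $\sigma$ acts freely on $\wh Z$. The section $\wh e\varphi$ has compact
support. It vanishes on $\partial_0\wh Z$, by the choice of $U$ and because
distinct lifts of $U'$ map into distinct lifts of $O$.

\begin{lem}\label{stable}
As a section of $\varphi^*Q\wh T$ over $\wh Z$, the section $\wh e\varphi$ is
homotopic to $0$ by a $\sigma$-equivariant homotopy which has compact support and
is stationary on $\partial_0\wh Z$.
\end{lem}

\begin{proof}
Let $\bT$ be the fiberwise suspension spectrum of $\wh T$. Let $\bT_O$ be the
parametrized spectrum over $O$ obtained in the same way from $O\cup_{\Fr U}U$, and
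let $e_O$ be its section corresponding to $e$. If $\iota\colon O\to\wh Y$ is the
inclusion, then $\iota_!\bT_O\simeq\bT$, and the resulting map
$\bT_O\to\iota^*\bT$ takes $e_O$ to $\wh e|O$. Applying this map and extending by
zero gives a square of spectra with $\sigma$-action
$$
\begin{CD}
\Gamma(U',\Fr U';\varphi^*\bT_O) @>>> \Gamma_c(\wh Y';\varphi^*\bT)\\
@VVV @VVV\\
\Gamma(U'\cap\partial Y',\Fr U'\cap\partial Y';\varphi^*\bT_O) @>>>
\Gamma_c(\partial\wh Y';\varphi^*\bT).
\end{CD}
$$
We claim that it is homotopy cartesian. This can be checked after forgetting the
action.

Poincar\'e duality for a manifold $B$ with stable tangent fibration $\tau$ is an
equivalence
$$
\Gamma_c(B,\partial B;\mathcal E)\simeq H(B;\mathcal E\wedge S^{-\tau}),
$$
natural in $\mathcal E$ and compatible with extension by zero along codimension
zero inclusions (see \cite{K2,MS}; the noncompact case follows by exhaustion). It
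identifies the map between the vertical fibers of our square with
$$
H(U';\varphi^*\bT_O\wedge S^{-\tau})\to H(\wh Y';\varphi^*\bT\wedge S^{-\tau}).
$$
Both $\varphi\colon U'\to O$ and $\varphi\colon\wh Y'\to\wh Y$ are homotopy
equivalences. Hence $\iota'_!\varphi^*\bT_O\simeq\varphi^*\bT$, where
$\iota'\colon U'\to\wh Y'$ is the inclusion. The projection formula now shows that
the displayed map is an equivalence, which proves the claim.

The invariant sections $e_O\varphi$ in the lower left corner and $\wh e\varphi$ in
the upper right corner have the same image. They define a homotopy fixed point of
the homotopy pullback, and so by the claim one of the upper left corner.
Restriction to $\wh Z$ maps the homotopy pullback to
$\Gamma_c(\wh Z,\partial_0\wh Z;\varphi^*\bT)$, and this map is zero on the upper
left corner. Therefore $\wh e\varphi|\wh Z$ is null as a homotopy fixed point of
$\Gamma_c(\wh Z,\partial_0\wh Z;\varphi^*\bT)$.

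Since $\sigma$ acts freely on $\wh Z$, the skeleta of $\wh Z$ give this spectrum a
finite filtration whose quotients are induced from the trivial group. Its homotopy
fixed points are thus the compactly supported relative sections over
$\wh Z/\sigma$. The lemma follows.
\end{proof}

The symmetry is used to destabilize this homotopy, and is lost in the process.

\begin{prop}\label{onesheet}
As a section of $\varphi^*\wh T$ over $\wh Z$, the section $\wh e\varphi$ is
homotopic to $0$ by a homotopy which has compact support and is stationary on
$\partial_0\wh Z$.
\end{prop}

\begin{proof}
Lemma \ref{stable} gives, for each $z\in\wh Z$, a path from $0$ to
$\wh e\varphi(z)$ in $QX$, where $X$ is the fiber of $\wh T$ at $\varphi(z)$. Let
$\mathcal F_z$ be the space of homotopy lifts of this path to a path in $X$ with
the same endpoints. These spaces form a $\sigma$-equivariant fibration
$\mathcal F\to\wh Z$. The constant paths give an equivariant section over
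$\partial_0\wh Z$ and outside a compact set. We must extend it, not necessarily
equivariantly, after enlarging the compact set if needed.

There are natural isomorphisms $\pi_i(\mathcal F_z)\cong\pi_{i+2}(QX,X)$. By Lemma
\ref{fiber} and the metastable EHP sequence \cite{Mi}, the pair $(QX,X)$ is
$(2n-1)$-connected, and naturally in $X$
$$
\pi_{2n}(QX,X)\cong\big(\pi_nX\otimes\pi_nX\big)_{\Sigma_2}\cong A:=
\begin{cases}\Z,& n\text{ even},\\ \Z/2,& n\text{ odd}.\end{cases}
$$
Here $\Sigma_2$ interchanges the factors with the sign $(-1)^n$. A self-equivalence
of $X$ acts on $\pi_nX$ by $\pm1$, so it acts trivially on $A$. Hence
$\mathcal F_z$ is $(2n-3)$-connected, and $\pi_{2n-2}(\mathcal F)$ is the constant
system $A$, both on $\wh Z$ and on $\wh Z/\sigma$.

Since $\dim\wh Z=2n+1$, the obstructions lie in the groups
$$
H^{i+1}_c(\wh Z,\partial_0\wh Z;\pi_i\mathcal F),\qquad i=2n-2,\ 2n-1,\ 2n .
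$$
By Poincar\'e duality these are homology groups of the pair $(\wh Z,\Fr U')$, with
local coefficients, in degrees $2$, $1$ and $0$. Both spaces in this pair are
connected. Since $n\ge3$, their fundamental groups are those of $\wh Y'$ and $P'$,
so the inclusion is an isomorphism on $\pi_1$. The homology groups in degrees $0$
and $1$ therefore vanish for all coefficients. Only the primary obstruction remains.

The primary obstruction is the pullback of the corresponding obstruction on
$\wh Z/\sigma$. By Lemma \ref{wall}(2), $\wh Y'$ is orientable. The fixed set $P'$
has codimension $n$, so $\sigma$ preserves the orientation when $n$ is even. Thus
$\wh Z/\sigma$ is $A$-orientable in both parities, and the pullback is Poincar\'e
dual to the transfer
$$
\mathrm{tr}\colon H_2(\wh Z/\sigma,\Fr U'/\sigma;A)\to H_2(\wh Z,\Fr U';A).
$$
We show that this transfer is zero. Let $p_*$ be the map in the opposite direction
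induced by the projection. It is onto, by the Cartan--Leray spectral sequence and
the vanishing of $H_0$ and $H_1$. Also $\mathrm{tr}\circ p_*=1+\sigma_*$. By
excision and the vanishing of $H_1$,
$$
H_2(\wh Z,\Fr U';A)\cong H_2(\wh Y',P';\Z)\otimes A .
$$
The relative Hurewicz theorem shows that $H_2(\wh Y',P';\Z)$ is a quotient of
$\pi_2(\wh Y',P')$, which is the cokernel of $\pi_2(P')\to\pi_2(Y')$. By Lemma
\ref{wall}(3), $1+\sigma_*$ vanishes on this cokernel. Hence $\mathrm{tr}=0$, and
the primary obstruction vanishes.
\end{proof}

\section{Merging the sheets}

We now assume that the identity is the only real element of $\pi$.

\begin{lem}\label{tournament}
There is a $G$-invariant relation $\prec$ on the set $\pi$ of sheets such that
$a\prec a$ never holds, and for $a\ne b$ exactly one of $a\prec b$ and $b\prec a$
holds.
\end{lem}

\begin{proof}
If $(p,q)\in G$ interchanges $a$ and $b$, then \eqref{action} gives
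$p(a^{-1}b)p^{-1}=b^{-1}a$. So $a^{-1}b$ is real, and $a=b$. We may therefore order
one pair in each $G$-orbit of two-element subsets and extend by invariance.
\end{proof}

The relation need not be transitive. Define fibrations over $\wt Y$ by
$$
R_1=\bigvee_aT_a,\qquad R=\sideset{}{'}\prod_aT_a,\qquad
V_b=\sideset{}{'}\prod_{a\prec b}T_a,\qquad
W=\sideset{}{'}\prod_b\,(V_b\wedge T_b),
$$
and a $G$-equivariant fiberwise map
$$
\theta\colon R\to W,\qquad \theta\big((x_a)_a\big)_b=(x_a)_{a\prec b}\wedge x_b .
$$
It sends $R_1\subset R$ to the base section.

\begin{lem}\label{connectivity}
The induced map from $R_1$ to the fiberwise homotopy fiber of $\theta$ is
$(3n-2)$-connected.
\end{lem}

\begin{proof}
We work in a single fiber. Let $R_2\subset R$ consist of the points with at most
two coordinates away from the base point. By Lemma \ref{tournament},
$$
R_2/R_1=\bigvee_{a\prec b}T_a\wedge T_b .
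$$
Each $T_a$ is $(n-1)$-connected. So the inclusions of $R_2/R_1$ in $R/R_1$ and in
$W$ are both $(3n-1)$-connected, and they are compatible with $\theta$. Hence
$R/R_1\to W$ is $(3n-1)$-connected.

The space $R_1$ is $(n-1)$-connected and the pair $(R,R_1)$ is $(2n-1)$-connected.
By the Blakers--Massey theorem, $\pi_i(R,R_1)\to\pi_i(R/R_1)$ is bijective for
$i\le3n-2$ and onto for $i=3n-1$. The same is then true of
$\pi_i(R,R_1)\to\pi_i(W)$, which is the assertion.
\end{proof}

\begin{prop}\label{merge}
The section $e\varphi$ of $\varphi^*T$ over $Z$ is homotopic to $0$ relative to
$\partial_0Z$.
\end{prop}

\begin{proof}
Let $\wt Z$ and $\partial_0\wt Z$ be the preimages of $Z$ and $\partial_0Z$ in the
universal cover of $Y'$. The space $\wt Z$ maps into $\wh Z$. Pull back the homotopy
of Proposition \ref{onesheet} and translate it by $G$. We obtain an equivariant
family of homotopies $\gamma_a(t)$, $t\in I$, of sections of $\varphi^*T_a$ over
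$\wt Z$, with
$$
\gamma_a(0)=0,\qquad \gamma_a(1)=e_a\varphi .
$$
They are stationary on $\partial_0\wt Z$. The support of $\gamma_1$ is compact
modulo $D$, so on any compact set only finitely many $\gamma_a$ are nonzero.
Together they form an equivariant section $\gamma$ of $\varphi^*R$ over
$\wt Z\times I$. The sets $U_a$ are disjoint, so $\gamma$ lies in $R_1$ over
$$
B=(\wt Z\times\partial I)\cup(\partial_0\wt Z\times I).
$$
We will show that $\theta\gamma$ is equivariantly null-homotopic relative to $B$.
It suffices to construct a $D$-equivariant null-homotopy of the coordinate
$(\theta\gamma)_1$, relative to $B$, which is stationary over those $z\in\wt Z$
where $\gamma_1$ is the constant path at $0$. Its translates then form a locally
finite family, which defines a homotopy in $W$.

Put $\bar\gamma=(\gamma_a)_{a\prec1}$, and let $\bar e=(e_a)_{a\prec1}$, a section
of $V_1$. Then $(\theta\gamma)_1$ is the path $\bar\gamma(t)\wedge\gamma_1(t)$. The
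homotopy
$$
\bar\gamma\big((1-\lambda)t+\lambda\big)\wedge\gamma_1(t),\qquad\lambda\in I,
$$
deforms it to $\bar e\varphi\wedge\gamma_1(t)$. This homotopy is stationary at
$t=1$, and wherever $\gamma_1(t)=0$.

Next consider the fiberwise map
$$
\bar e\wedge1\colon T_1\to V_1\wedge T_1 .
$$
It sends $S_1$ to the base section. Indeed, a point of $S_1$ is either in the base
section or lies over $U_1$, and $\bar e$ vanishes over $U_1$. The inclusion
$S_1\subset T_1$ is a cofibration and a homotopy equivalence, and the target is a
fibration. So $\bar e\wedge1$ is fiberwise homotopic, relative to $S_1$, to the
constant map. We make this homotopy $D$-equivariant by constructing it over
$\wh Y$. Applying it to $\gamma_1(t)$ contracts $\bar e\varphi\wedge\gamma_1(t)$.
The contraction is stationary wherever $\gamma_1(t)\in S_1$. This includes all of
$B$ and all points where $\gamma_1(t)=0$. We have the required null-homotopy.

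Now divide by $G$. The section $\gamma$ and the null-homotopy of $\theta\gamma$
define a section over $Z\times I$ of the fiberwise homotopy fiber of $\theta$. Over
$B/G$ it comes from a section of $\varphi^*(R_1/G)=\varphi^*T$. Since $n\ge5$,
$$
\dim(Z\times I)=2n+2\le3n-2 .
$$
By Lemma \ref{connectivity}, our section can be deformed into $\varphi^*T$ relative
to $B/G$. The result is a homotopy from $0$ to $e\varphi$ relative to $\partial_0Z$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
The conclusion depends only on the homotopy class of $f$. By Proposition
\ref{layered} we may assume that $f$ is layered. Proposition \ref{merge} and Lemma
\ref{reformulation} give a section of $\Pi$ over $Y'\setminus P'$ which is standard
on the boundary. Proposition \ref{reduction} then gives the homotopy equivalence $g$.
\end{proof}

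\begin{proof}[Proof of Corollary \ref{homotopy}]
The group $\pi$ is finitely generated, since it is the fundamental group of a closed
manifold. Its Whitehead group vanishes: see \cite{BLR} for torsion-free hyperbolic
groups, \cite{FH} for torsion-free nilpotent groups, and \cite{BL} for torsion-free
CAT(0) groups, which include the right-angled Artin groups. So every homotopy
equivalence is simple.

Torsion-free nilpotent groups are bi-orderable, and so are right-angled Artin groups
\cite{DT}. In a bi-ordered group, conjugation preserves positivity and inversion
reverses it, so no nontrivial element is real. In a torsion-free hyperbolic group,
the normalizer of a nontrivial cyclic subgroup is infinite cyclic, and again no
nontrivial element is real. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Suppose that $bab^{-1}=a^{-1}$ in a group of odd order. Then $b^2$ centralizes $a$,
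and $b$ is a power of $b^2$. So $a^2=1$ and $a=1$. Part (1) now follows from
Theorem \ref{main}.

By a theorem of Platonov \cite[Theorem 4.7]{We}, a finitely generated subgroup of
$GL_m(\mathbb C)$ has, for all but finitely many primes $p$, a subgroup of finite
index which is residually a finite $p$-group. Take $p$ odd, and let $N_1$ be the
corresponding cover. A real element of $\pi_1(N_1)$ has trivial image in every
finite $p$-quotient, so it is trivial. A simple homotopy equivalence lifts to a
simple homotopy equivalence of finite covers, and Theorem \ref{main} gives (2).
\end{proof}

\end{document}
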